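\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{\bf The $L^p$-de Rham theorem for singular projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a complex projective variety of dimension $n>1$ with arbitrary singularities, endowed with the Fubini--Study metric. We prove that for $p\geq 2n$ the $L^p$-cohomology of its regular part is the cohomology of its normalization, and that for every $2<p<2n$ it is not a topological invariant. This settles the $L^p$ analogue of the Cheeger--Goresky--MacPherson conjecture for all $p>2$. The positive part follows from a general principle: on a bounded subanalytic manifold, a Sobolev embedding of dimension $\nu$ for functions implies the $L^p$-de Rham theorem, in all degrees, for all $p\geq\nu$.
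\end{abstract}

\tableofcontents

\section*{Introduction}

Let $V$ be an irreducible complex projective variety of dimension $n>1$. If $\reg(V)$ is given an iterated conic metric, its $L^p$-cohomology is topological. Indeed, by Cheeger \cite{Ch} for $p=2$ and by Youssin \cite{Y}, who proved a conjecture of \cite{BGM}, for $2\leq p<\infty$ one has
\begin{equation}\label{youssin}
H^k_{p,\max}(\reg(V))\cong I^{q_p}H^k(V,\R),\qquad q_p(c)=c-2-[[c/p]],
\end{equation}
where $[[x]]$ is the largest integer strictly below $x$. For $p\geq 2n$, $q_p$ is the top perversity $\overline t$.

The metric $g$ induced by the Fubini--Study metric is in general far from conic. For this metric the case $p=2$ of \eqref{youssin} is the conjecture of Cheeger, Goresky and MacPherson \cite{CGM}; see \cite{HP,Na} for surfaces and \cite{Oh} for isolated singularities. For $p\neq 2$ de Rham theorems are available near the two ends of the scale, and they hold for subanalytic sets. Valette \cite{V1} treated $p=\infty$, Shartser \cite{Sh} and Valette \cite{V2,V3} treated sufficiently large $p$, and \cite{V2,V3} also cover $p$ sufficiently close to $1$. In these results the range of $p$ is not specified, and it depends on the \L ojasiewicz exponents of the singularities. Bei \cite{B} asked when the natural map $\gamma:H^k_{q,\max}\to H^k_{p,\max}$, $q>p$, is injective or surjective. He obtained answers for $p=2$ by assuming a Sobolev embedding, Kato bounds on the curvature and the equality of two extensions of the Hodge Laplacian. In this paper we answer the following question:\\

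\noindent For which $p>2$ is the $L^p$-cohomology of $(\reg(V),g)$ given by \eqref{youssin}, or at least determined by the topology of $V$?\\

The first section collects background material. The second one concerns a bounded subanalytic submanifold $M\subset\R^N$ of dimension $m\geq2$, with inclusion $j:M\to\overline M$. Our only assumption is a continuous inclusion
\begin{equation}\label{sob}
W^{1,2}(M)\hookrightarrow L^{\frac{2\nu}{\nu-2}}(M)\qquad\text{for some real }\nu>2,\ \nu\geq m.
\end{equation}

\begin{teo}\label{A}
Assume \eqref{sob}. Then for every $k$:
\begin{enumerate}
\item If $\nu\leq p\leq\infty$ then $H^k_{p,\max}(M)\cong H^k(\overline M,j_*\R)$, and $\gamma:H^k_{q,\max}(M)\to H^k_{p,\max}(M)$ is an isomorphism for all $q\geq p$.
\item If $\nu<p<\infty$ then $H^k_{p,\min}(M)\cong H^k_c(M,\R)$.
\item If $M$ is oriented and $1<p<\frac{\nu}{\nu-1}$ then $H^k_{p,\max}(M)\cong H^k(M,\R)$.
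\end{enumerate}
\end{teo}

No curvature condition appears. The third section applies this to projective varieties and shows that the resulting range cannot be enlarged.

\begin{teo}\label{B}
Let $n>1$ and $2<p\leq\infty$.
\begin{enumerate}
\item If $p\geq 2n$ then for every $n$-dimensional projective variety $V$, with normalization $\widetilde V$, and every $k$,
$$H^k_{p,\max}(\reg(V),g)\cong H^k(\widetilde V,\R)\cong I^{\overline t}H^k(V,\R).$$
\item If $p<2n$ then there is a normal $n$-dimensional projective variety $V$ for which \eqref{youssin} fails. Moreover there is a projective variety $V'$ homeomorphic to $V$ such that
$$H^1_{p,\max}(\reg(V),g)=0,\qquad H^1_{p,\max}(\reg(V'),g)\cong\R^2.$$
\end{enumerate}
\end{teo}

Thus for large $p$ the answer does not depend on how far the singularities are from being conic. Below $2n$ it does, and we will see that $H^1_{p,\max}$ can jump at any rational exponent in $(2,2n]$. In this range we also study the local cohomology. For a conic metric it vanishes in degrees $k\geq 2n/p$. For the Fubini--Study metric the picture is quite different.

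\begin{teo}\label{C}
Let $2<p<\infty$.
\begin{enumerate}
\item At every point of every $n$-dimensional projective variety, the local $L^p$-cohomology vanishes in all positive degrees $k>2n+1-p$.
\item For every $n\geq\lfloor p\rfloor+2$ there is an $n$-dimensional projective variety with nonzero local $L^p$-cohomology in degree $2n-2\lfloor p\rfloor-1$. For large $n$ this is above the middle dimension.
\end{enumerate}
\end{teo}

We do not treat $p=2$, and we do not close the gap between the two degrees in Th. \ref{C}.

Let us describe the proof of Th. \ref{A}. Starting from Valette's Lipschitz cell decompositions, we construct commuting bi-Lipschitz flows near a singular point, with finitely many orbits. On each orbit the metric is diagonal in logarithmic coordinates $u$. We smooth a form along these flows, as in de Rham's regularization. Each coefficient of the smoothed form is then a Sobolev \emph{function}, so \eqref{sob} bounds it pointwise. Finally we contract to the singular point by the dilations $u\mapsto au$. These maps are not Lipschitz, but they raise every weight to a power, and the pointwise bound compensates for this. The idea of lifting a map to a band by preserving the relative height is taken from \cite{V1}. The examples exploit the thin zones that appear in the metric model of \cite{HP}.

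\section{Background material}

\subsection{$L^p$-cohomology}

We write $f\lesssim h$ if $f\leq Ch$ for a constant $C$, and $f\approx h$ if $f\lesssim h\lesssim f$. The manifold $M$ has the induced metric and finite volume, and $\partial M:=\overline M\setminus M$. For $O\subset M$ open, $W^k_p(O)$ is the space of $L^p$ forms of degree $k$ whose distributional differential is in $L^p$, with the graph norm. In particular $W^{1,p}=W^0_p$. The groups $H^k_{p,\max}(M)$ are those of the complex $W^\bullet_p(M)$. For $p<\infty$ the groups $H^k_{p,\min}(M)$ are those of the closure of $\Omega^\bullet_c(M)$ in it. We will use the following standard facts.\\

\noindent\textbf{a)} Both complexes are stable under multiplication by $C^\infty(\R^N)$. Hence they are the global sections of complexes of fine sheaves $\mathcal L^\bullet_{p,\max}$ and $\mathcal L^\bullet_{p,\min}$ on $\overline M$. The \emph{local $L^p$-cohomology} at a point is the cohomology of the stalk of $\mathcal L^\bullet_{p,\max}$. At points of $M$ the two complexes agree and are exact in positive degrees \cite{IL}. Since $M$ has finitely many local components at each point of $\overline M$, the kernel of $d$ on $\mathcal L^0_{p,\max}$ is $j_*\R$.\\

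\noindent\textbf{b)} Let $H(s,\cdot)=H_s$, $s\in[s_0,s_1]$, be a locally Lipschitz homotopy of locally bi-Lipschitz open embeddings, with constants locally uniform in $s$. If $\omega$ and $d\omega$ are in $L^1_{\rm loc}$ then
\begin{equation}\label{hom}
H_{s_1}^*\omega-H_{s_0}^*\omega=d\int_{s_0}^{s_1}\iota_{\partial_s}H^*\omega\,ds+\int_{s_0}^{s_1}\iota_{\partial_s}H^*d\omega\,ds .
\end{equation}
This follows from the smooth case by approximation; see \cite{GKS}.\\

\noindent\textbf{c)} Let $M$ be oriented, $1<p<\infty$ and $p'=p/(p-1)$. If the groups $H^\bullet_{p',\min}(M)$ are finite dimensional then all the differentials involved have closed range, and $H^k_{p,\max}(M)$ is dual to $H^{m-k}_{p',\min}(M)$; see \cite{GT} and \cite[\S 1.1]{B}.\\

\noindent\textbf{d)} If \eqref{sob} holds for $\nu$ then it holds for every larger number. By H\"older's inequality it gives
\begin{equation}\label{FK}
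\|F\|_{2}\lesssim\vol\{F\neq0\}^{1/\nu}\,(\|dF\|_2+\|F\|_2),\qquad F\in W^{1,2}(M).
\end{equation}
It also implies that, for $2\leq p<\infty$, a locally integrable function $f$ with $df\in L^p$ lies in $L^p$. Indeed, apply \eqref{FK} to $F=\min((|f|-\lambda)_+,L)^{p/2}$ with $\lambda$ fixed and large. This gives $\|F\|_2\lesssim\|dF\|_2\lesssim\|df\|_p\|F\|_2^{1-2/p}$, and we let $L\to\infty$.

\subsection{Subanalytic sets}

\emph{Definable} means globally subanalytic. Let $\mathcal C_N=\{(t,x)\in\R\times\R^N:|x|\leq\Lambda t\}$, where $\Lambda>0$ is fixed. Points are written $z=(z',x_N)$. We need the following theorem of Valette \cite[Lemmas 2.1.5 and 2.2.3]{V1}.

\begin{teo}\label{val}
Let $A\subset\mathcal C_N$ be a definable germ at $0$, and let finitely many nonnegative definable functions on $A$ be given. After applying a germ of definable bi-Lipschitz embedding $\mathcal C_N\to\mathcal C_N$ that preserves $t$, there are finitely many definable Lipschitz functions $\xi(z')$ on $\R^N$ and a finite definable partition of $A$ such that:
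\begin{enumerate}
\item each piece meets each line $z'={\rm const}$ in the empty set, or in a point or an interval whose endpoints lie on the graphs of the functions $\xi$;
\item on each piece, each given function is $\approx a(z')|x_N-\xi(z')|^r$, for some definable $a\geq0$, some $r\in\mathbb Q$ and one of the functions $\xi$.
\end{enumerate}
\end{teo}

\section{The Sobolev embedding and the Poincar\'e lemma}

\subsection{Commuting flows near a singular point}

Let $A\subset\mathcal C_N\cap\{0<t<t_0\}$ be definable, and let $A_i$ be its projection to the coordinates $(t,x_1,\dots,x_i)$.

\begin{defi}
A \emph{tower} on $A$ consists, for $1\leq i\leq N$, of definable Lipschitz functions $\xi_{i,0}\leq\dots\leq\xi_{i,n_i}$ on $A_{i-1}$, with $n_i\geq 1$ and $|\xi_{i,l}|\lesssim t$, such that the following holds. The set $A_0=(0,t_0)$ is a single cell. Each $A_i$ is a union of cells, a cell being a graph $x_i=\xi_{i,l}$ or a nonempty band $\xi_{i,l}<x_i<\xi_{i,l+1}$ over a cell of $A_{i-1}$. Each $h_{i,l}:=\xi_{i,l+1}-\xi_{i,l}$ is either zero or positive on each cell of $A_{i-1}$.
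\end{defi}

For a cell $\Gamma$ of $A$, let $B=B(\Gamma)$ consist of $0$ and of the indices $i$ at which $\Gamma$ is a band. The functions
$$u_0=-\log t,\qquad u_i=\log\frac{x_i-\xi_{i,l}}{\xi_{i,l+1}-x_i}\quad(i\in B,\ i\geq1)$$
are locally bi-Lipschitz coordinates identifying $\Gamma$ with the half-space $\{u_0>-\log t_0\}$ of $\R^B$. We call a function $f\geq0$ \emph{tame} if on each cell either $f\equiv0$ or $f\approx e^{\lambda(u)}$, with $\lambda:\R^B\to\R$ Lipschitz and positively homogeneous of degree one. Sums, products and real powers of positive tame functions are tame.

\begin{prop}\label{tower}
Let $A\subset\mathcal C_N\setminus\{0\}$ be a nonempty definable germ, with finitely many nonnegative definable functions. After a definable bi-Lipschitz homeomorphism that preserves $t$, and for $t_0$ small, $A$ has a tower for which the given functions and all the $h_{i,l}$ are tame.
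\end{prop}

\begin{proof}
We argue by induction on $N$. For $N=0$ each function is zero or $\approx t^r=e^{-ru_0}$, by Puiseux's theorem. For $N\geq1$ apply Th. \ref{val}. If $\xi(0)\neq0$ then $|x_N-\xi|\approx1$ near $0$, so we may discard $\xi$. The remaining functions are $O(t)$ on $A_{N-1}$. Add $\pm2\Lambda t$ to them and rearrange them pointwise in increasing order. This defines the $\xi_{N,l}$.

Apply the induction hypothesis to $A_{N-1}$ and to the following functions, extended by zero where they are not defined:
\begin{itemize}
\item the $h_{N,l}$, the functions $a$ of Th. \ref{val}, and the restrictions of the given functions to the graphs of the $\xi_{N,l}$;
\item the indicator functions of the sets $\{\xi=\xi_{N,l}\}$, and of the projections of the intersections of each piece with each graph and each band.
\end{itemize}
Extend the resulting homeomorphism by the identity in $x_N$. The $\xi_{N,l}$ remain Lipschitz. A tame indicator function is constant on cells. Hence each graph or band over a cell of $A_{N-1}$ lies in one piece or is disjoint from $A$, and we have a tower.

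On graphs the given functions are tame by construction. On a band,
$$x_N-\xi_{N,l}\approx h_{N,l}\,e^{\min(u_N,0)},\qquad \xi_{N,l+1}-x_N\approx h_{N,l}\,e^{\min(-u_N,0)}.$$
Each $|x_N-\xi|$ is the sum of one of these two functions and of some of the $h_{N,l'}$. So it is tame, and so is $a|x_N-\xi|^r$.
\end{proof}

Now fix a point of $\partial M$, say $0$. We apply Prop. \ref{tower} to $A=\{(|x|,x):x\in M\}$, and identify
$$U':=M\cap\{|x|<e^{-\tau_1}\}=\{u_0>\tau_1\}$$
with the resulting set. Here $\tau_1\geq1$ can be taken as large as we wish. Put $\tau_0=\tau_1+4$ and $U=\{u_0>\tau_0\}$. The $m$-dimensional cells are open in $M$, by invariance of domain, and their union has full measure in $U'$.

Define Lipschitz functions on $U'$ by
$$D_0=t,\qquad D_i=\min_l|x_i-\xi_{i,l}|,$$
and set $\Pi_I=\prod_{i\in I}D_i$. On a cell, $D_i=0$ for $i\notin B$, while $D_i\approx h_{i,l}e^{-|u_i|}$ for $i\in B\setminus\{0\}$. Therefore
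\begin{equation}\label{Di}
D_i\ \text{is tame},\qquad D_0=e^{-u_0},\qquad D_i\lesssim t\,e^{-|u_i|}\quad(i\geq1).
\end{equation}
On a band we have $x_i=(1-y)\xi_{i,l}+y\xi_{i,l+1}$ with $y=(1+e^{-u_i})^{-1}$. So $dx_i-h_{i,l}y(1-y)\,du_i$ is bounded by the differentials of the preceding coordinates. On a graph $dx_i$ itself is so bounded. It follows that on each cell, and along each Lipschitz arc in it, almost everywhere
\begin{equation}\label{metric}
g\approx\sum_{i\in B}D_i^2\,du_i^2 .
\end{equation}
In particular, for a form $\alpha=\sum_I\alpha_I\,du_I$ on an $m$-cell,
\begin{equation}\label{norm}
\int|\alpha|^p\dvol\approx\sum_I\int|\alpha_I|^p\,w_I\,du,\qquad w_I:=\Pi_B\,\Pi_I^{-p}.
\end{equation}

Given increasing homeomorphisms $f=(f_0,\dots,f_N)$ of $\R$, let $\Phi_f$ act on every cell by $u_i\mapsto f_i(u_i)$, $i\in B$. It is defined where $f_0(u_0)>\tau_1$. We write $\Phi_s$ for the translation by $s\in\R^{N+1}$, and $\delta_a$ for the dilation $u\mapsto au$.

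\begin{lemma}\label{maps}
The map $\Phi_f$ is a homeomorphism between open subsets of $U'$, and $\Phi_s$, $\delta_a$ are jointly continuous in the point and the parameter. If the $f_i$ are bi-Lipschitz and $f_i-{\rm id}$ is bounded for $i\geq1$, then $\Phi_f$ is locally bi-Lipschitz. For $s$ in a bounded set we have $|d\Phi_s|\lesssim1$ and $D_i\circ\Phi_s\approx D_i$, uniformly.
\end{lemma}

\begin{proof}
The map acts on each $A_i$, and we prove continuity by induction on $i$. The closed bands $\xi_{i,l}\leq x_i\leq\xi_{i,l+1}$ form a finite closed cover of $A_i$. On one of them, a point of relative height $y$ over $z'$ goes to the point of relative height $\tilde f_i(y)$ over $\Phi_f(z')$, where $\tilde f_i$ is the homeomorphism of $[0,1]$ induced by $f_i$. This is continuous also where $h_{i,l}=0$, because $\Phi_f$ preserves that set. The same argument applies to the inverse and to families.

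Under the second hypothesis $\Phi_f$ moves $u$ by a bounded amount when $u_0$ is bounded. By tameness it changes each $D_i$ by a bounded factor. By \eqref{metric} it then multiplies lengths inside cells by a bounded factor. Two nearby points of $M$ are joined by a definable arc of length comparable to their distance, and this arc is a finite union of points and of arcs lying in cells. So $\Phi_f$ is locally Lipschitz, and so is its inverse. For bounded translations all the constants are uniform.
\end{proof}

By \eqref{metric} the flow $\lambda\mapsto\Phi_{\lambda e_i}$ has speed $\lesssim D_i$, so \eqref{hom} applies to it.

\subsection{A pointwise estimate for smoothed forms}

Let $\omega\in W^k_p(U')$. For $\psi\in C_c^\infty((-1,1)^{N+1})$ put
$$P_\psi\omega=\int\psi(s)\,\Phi_s^*\omega\,ds .$$
Fix $\psi$ with integral $1$, and write $P=P_\psi$ and $\alpha=P\omega$. On each $m$-cell the coefficients $\alpha_I$ are convolutions in $u$, hence smooth. Averaging \eqref{hom} over the homotopies $\lambda\mapsto\Phi_{\lambda s}$ gives
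\begin{equation}\label{S}
P\omega-\omega=dS\omega+Sd\omega\quad\text{on }U,\qquad\|t^{-1}S\omega\|_{L^p(U)}\lesssim\|\omega\|_{L^p(U')}.
\end{equation}

Let $\iota_i$ be the contraction with $\partial/\partial u_i$, taken to be zero on the cells with $i\notin B$. Its pointwise norm is $\lesssim D_i$. Let $\iota_I$ be the iterated contraction, so that $\alpha_I=\pm\iota_I\alpha$. Suppose that $\beta$ and $d\beta$ are in $L^p$, $p<\infty$, and that $\lambda\mapsto\Phi_{\lambda e_i}^*\beta$ is differentiable in $L^p$. Differentiating \eqref{hom} at $\lambda=0$ shows that this derivative equals $d\iota_i\beta+\iota_id\beta$. Since $\Phi_s^*\iota_IP_\psi\omega=\iota_IP_{\psi(\cdot-s)}\omega$, induction on $|I|$ gives
\begin{equation}\label{cartan}
d\,\iota_IP_\psi\omega=\sum_{i\in I}\pm\,\iota_{I\setminus i}P_{\partial_i\psi}\omega\ \pm\ \iota_IP_\psi d\omega .
\end{equation}
This is an identity of distributions on $\{u_0>\tau_1+1\}$, and not only on the open cells. Thus $\alpha_I$ is a Sobolev function. Let $\mathcal N(\tau)$ be the $L^p$ norm of $|\omega|+|d\omega|$ on $\{|u_0-\tau|<4\}$.

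\begin{prop}\label{key}
Assume \eqref{sob} and $2\leq p<\infty$. Let $z\in U$ lie in an $m$-cell, and let $I\subset J\subset B$ with $|I|=k\geq1$ and $|J|<\nu<|J|+p$. Put $\rho=\min_{j\in J}D_j(z)$. Then
$$|\alpha_I(z)|^p\lesssim\frac{\Pi_I(z)^p}{\rho^{\,\nu-|J|}\,\Pi_J(z)}\;\mathcal N(u_0(z))^p,$$
with a constant independent of $z$ and $\omega$.
\end{prop}

\begin{proof}
\emph{Step 1: a product neighborhood.} The $\xi_{j,l}$ are Lipschitz. So there is a small $\varepsilon>0$, independent of $z$, such that for $j\in J$ every $y\in U'$ with $|y-z|\leq\varepsilon\rho$ lies in the same $j$-th band as $z$ and has $D_j(y)\approx D_j(z)$. For $y$ in these bands put
$$\sigma(y)=\sum_{j\in J}(u_j(z)-u_j(y))e_j,\qquad \pi(y)=\Phi_{\sigma(y)}(y).$$
Let $\Omega$ be the open set where $|\sigma_j(y)|<1$ for $j\in J$ and $|\pi(y)-z|<\varepsilon\rho$. It is contained in $\{|u_0-u_0(z)|<1\}$. On $\Omega$ we have $D_j\approx D_j(z)$ and $|du_j|\lesssim1/D_j(z)$ for $j\in J$. Hence $\rho|d\sigma|\lesssim1$ and $|d\pi|\lesssim1$.

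Call $f\in W^{1,p}(\Omega)$ \emph{admissible} if $f=f\circ\pi$ and $f=0$ where $|\pi(y)-z|>\varepsilon\rho/2$. We endow $\Omega$ with the measure
$$\mu=\frac{\dvol}{\rho^{\,\nu-|J|}\,\Pi_J(z)}.$$

\emph{Step 2: admissible functions satisfy}
\begin{equation}\label{sup}
\|f\|_\infty\lesssim\|f\|_{L^p(\mu)}+\|\rho\,df\|_{L^p(\mu)}.
\end{equation}
Let $\chi$ be a smooth function equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$. For $0<b\leq1$ put $b_j=b\rho/D_j(z)$ and $F=f\prod_{j\in J}\chi(\sigma_j/b_j)$. By Lemma \ref{maps} the support of $F$ is closed in $M$, so $F\in W^{1,2}(M)$.

Along the fibers of $\pi$, $f$ is constant, while $|df|$ and the volume density vary by bounded factors. Hence restricting to the box $|\sigma_j|\lesssim b_j$ multiplies the integrals of $|f|^2$, $|df|^2$ and $1_{\{f\neq0\}}$ by a factor $\approx\prod_j b_j$. With $\mu_f=\mu\{f\neq0\}$ we get $\vol\{F\neq0\}\lesssim b^{|J|}\rho^\nu\mu_f$, and \eqref{FK} becomes
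$$\|f\|_{L^2(\mu)}\leq C\,(b^{|J|}\mu_f)^{1/\nu}\left(\|\rho\,df\|_{L^2(\mu)}+b^{-1}\|f\|_{L^2(\mu)}\right).$$
Take $b=C_1\mu_f^{1/(\nu-|J|)}$, with $C_1$ so large that $CC_1^{|J|/\nu-1}\leq\frac12$. This is allowed when $\mu_f\leq c_0:=C_1^{|J|-\nu}$. The last term is then absorbed, and
$$\|f\|_{L^2(\mu)}\lesssim\mu_f^{1/(\nu-|J|)}\|\rho\,df\|_{L^2(\mu)}\qquad\text{whenever }\mu_f\leq c_0.$$

Normalize the right-hand side of \eqref{sup} to $1$ and put $\mu(\lambda)=\mu\{|f|>\lambda\}\leq\lambda^{-p}$. Apply the last inequality to $(|f|-\lambda)_+$ and use H\"older's inequality. For $\lambda'>\lambda\geq c_0^{-1/p}$ we obtain
$$(\lambda'-\lambda)^2\mu(\lambda')\lesssim\mu(\lambda)^{1+2\kappa},\qquad\kappa=\frac1{\nu-|J|}-\frac1p>0 .$$
By the De Giorgi--Stampacchia iteration \cite[Ch. II, Lemma B.1]{KS}, $\mu(\lambda)=0$ for $\lambda$ larger than a uniform constant. This proves \eqref{sup}.

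\emph{Step 3: conclusion.} Let $s\in(-2,2)^J$. By \eqref{cartan} the map $s\mapsto\alpha_I\circ\Phi_s=\pm\iota_IP_{\psi(\cdot-s)}\omega$ is smooth with values in $W^{1,p}(\Omega)$. On $\Omega$ the norm of $\iota_I$ is $\lesssim\Pi_I(z)$, and that of $\iota_{I\setminus i}$ is $\lesssim\Pi_I(z)/\rho$. So this map and each of its $s$-derivatives take values in functions $\varphi$ with
$$\|\varphi\|_{L^p(\Omega)}+\|\rho\,d\varphi\|_{L^p(\Omega)}\lesssim\Pi_I(z)\,\mathcal N(u_0(z)).$$
Multiply by a cutoff in $s$ equal to $1$ on $[-1,1]^J$, expand in a Fourier series in $s$, and substitute $s=\sigma(y)$. The coefficients decay rapidly and $\rho|d\sigma|\lesssim1$, so $\alpha_I\circ\pi$ satisfies the same bound. So does the admissible function
$$f=\chi\big(|\pi-z|/\varepsilon\rho\big)\,\alpha_I\circ\pi .$$
This function is continuous at $z$ and $f(z)=\alpha_I(z)$. The claim now follows from \eqref{sup}.
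\end{proof}

\begin{cor}\label{decay}
Assume \eqref{sob}, $2\leq p<\infty$, $k\geq1$ and $k+p>\nu+1$. There is $c>0$ such that on the $m$-cells of $U$
\begin{equation}\label{dec}
|\alpha_I|\lesssim\Pi_I^{\,c}\;\|\omega\|_{W^k_p(U')}.
\end{equation}
\end{cor}

\begin{proof}
Increasing $\nu$ slightly, we may assume $k<\nu$. Take $J=I$ in Prop. \ref{key}. Since $\Pi_I\lesssim\rho$, we get \eqref{dec} with $cp=k+p-\nu-1$.
\end{proof}

\subsection{The homotopy operator}

Let $\mathcal E=\sum_{i\in B}u_i\,\partial/\partial u_i$. On the $m$-cells of $U$ define
$$K\alpha=-\int_1^\infty\delta_a^*(\iota_{\mathcal E}\alpha)\,\frac{da}a,\qquad T=KP-S .$$

\begin{teo}\label{poinc}
Assume \eqref{sob}, $2\leq p\leq\infty$, $k\geq1$ and $k+p>\nu+1$. Then $T:W^k_p(U')\to W^{k-1}_p(U)$ is bounded, and on $U$
$$\omega=dT\omega+Td\omega,\qquad\|(tu_0)^{-1}T\omega\|_{L^p(U)}\lesssim\|\omega\|_{W^k_p(U')}.$$
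\end{teo}

\begin{proof}
Let $\|\omega\|_{W^k_p(U')}=1$ and $\alpha=P\omega$. Assume first $p<\infty$.

\emph{Step 1: estimates.} On an $m$-cell put
$$Q_I(a)=\int_{u_0>\tau_0}|\alpha_I(au)|^p\,w_I(u)\,du .$$
Since $w_I$ is tame, $w_I(v/a)\approx w_I(v)^{1/a}$ uniformly in $a\geq1$. Hence
$$Q_I(a)\approx a^{-m}\int_{v_0>a\tau_0}|\alpha_I(v)|^p\,w_I(v)^{1/a}\,dv .$$
Let $a_0=\max(1,2/c)$. For $a\geq a_0$, \eqref{dec} and \eqref{Di} give
$$|\alpha_I|^p\,w_I^{1/a}\lesssim\Pi_I^{\,cp-p/a}\,\Pi_B^{1/a}\lesssim e^{-cpv_0/2}\exp\Big(-\frac1a\sum_{i\in B}|v_i|\Big).$$
For $1\leq a\leq a_0$ we use $w_I^{1/a}\leq w_I+w_I^{1/a_0}$, together with this bound and \eqref{norm}. In both cases
\begin{equation}\label{Q}
Q_I(a)\lesssim e^{-cpa/2}.
\end{equation}
By \eqref{norm}, $\|\delta_a^*\alpha\|_{L^p(U)}\to0$ as $a\to\infty$. The coefficients of $K\alpha$ are
$$(K\alpha)_{I'}(u)=\sum_{i\in B\setminus I'}\pm\,u_i\int_1^\infty a^{k-1}\alpha_{I'\cup i}(au)\,da .$$
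We have $w_{I'}=D_i^p\,w_{I'\cup i}$, and $|u_i|D_i\lesssim tu_0$ by \eqref{Di}. So Minkowski's inequality and \eqref{Q} yield
$$\|(tu_0)^{-1}K\alpha\|_{L^p(U)}\lesssim\sum_{\text{cells}}\sum_I\int_1^\infty a^{k-1}Q_I(a)^{1/p}\,da\lesssim1 .$$

If $p=\infty$ then $|\alpha_I|\lesssim\Pi_I$, which is \eqref{dec} with $c=1$. Write $\Pi_I\approx e^{\lambda(u)}$. By \eqref{Di} and homogeneity, $\lambda(u)\leq-u_0$. So $|\alpha_I(au)|\lesssim e^{-(a-1)}\Pi_I(u)$, and the same two conclusions follow. In all cases they also hold for $d\alpha=Pd\omega$.

\emph{Step 2: the homotopy formula.} The maps $\delta_a$ are not locally Lipschitz on $M$, so we approximate them. For $L>0$ let $H^L_a$ be given by
$$u_0\mapsto au_0,\qquad u_i\mapsto u_i+(a-1)\max(-L,\min(L,u_i))\quad(i\geq1).$$
By Lemma \ref{maps}, \eqref{hom} applies to $H^L$ and $\alpha$ for $1\leq a\leq a_1$. These maps do not decrease any $|u_i|$. By \eqref{dec} and \eqref{Di}, all the forms and integrands in \eqref{hom} are therefore bounded by
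$$C(a_1)\sum_{I'\subset B}\exp\Big(-c'\sum_{i\in I'}|u_i|\Big)\,|du_{I'}|,$$
with $c'>0$, independently of $L$. This function is integrable on $U$, because $|du_{I'}|\dvol\approx\Pi_{B\setminus I'}\,du$ and $D_i\lesssim e^{-|u_i|}$ for all $i\in B$. Near a given point of an $m$-cell, $H^L_a=\delta_a$ for $L$ large. By dominated convergence, in the sense of distributions on $U$,
\begin{equation}\label{dil}
\delta_{a_1}^*\alpha-\alpha=d\int_1^{a_1}\delta_a^*(\iota_{\mathcal E}\alpha)\frac{da}a+\int_1^{a_1}\delta_a^*(\iota_{\mathcal E}d\alpha)\frac{da}a .
\end{equation}
Letting $a_1\to\infty$ and using Step 1, we get $\alpha=dK\alpha+Kd\alpha$. With \eqref{S} this gives $\omega=dT\omega+Td\omega$, which also bounds $dT\omega$ in $L^p$.
\end{proof}

For $p=\nu$ the theorem leaves out the degree $k=1$, which we treat separately.

\begin{prop}\label{end}
Assume \eqref{sob} and $p=\nu$. If $\omega\in W^1_p(U')$ is closed, then $\omega=df$ on $U$ for some $f\in W^0_p(U)$.
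\end{prop}

\begin{proof}
By \eqref{S} it suffices to treat $\alpha=P\omega$. Apply Prop. \ref{key} with $I=J=\{0\}$, and then with $I=\{i\}$ and $J=\{0,i\}$. In the second case $\rho\approx D_i$. We obtain
$$|\alpha_0|\lesssim\mathcal N(u_0),\qquad|\alpha_i|\lesssim(D_i/t)^{1/p}\mathcal N(u_0)\lesssim e^{-|u_i|/p}\mathcal N(u_0)\quad(i\geq1).$$
Now $\mathcal N(\tau)\to0$ as $\tau\to\infty$, and $e^{-|u_i|/p}|du_i|$ is integrable on $U$. Hence $\Phi_{\lambda e_0}^*\alpha\to0$ in $L^1_{\rm loc}(U)$ as $\lambda\to\infty$. By \eqref{hom} these forms are all cohomologous to $\alpha$, so the de Rham class of $\alpha$ on $U$ is zero. Thus $\alpha=df$ with $f\in W^{1,1}_{\rm loc}(U)$. On each of the finitely many $m$-cells $\partial f/\partial u_i=\alpha_i$, so $|f|\lesssim u_0$. Therefore $f\in L^p(U)$.
\end{proof}

\subsection{The de Rham theorem and the $L^p$-Stokes theorem}

\begin{proof}[Proof of Th. \ref{A}]
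Let $p\geq\nu$. Recall that $U'$ can be taken arbitrarily small. By Th. \ref{poinc} and Prop. \ref{end}, the stalks of $\mathcal L^\bullet_{p,\max}$ at points of $\partial M$ are exact in positive degrees. By \textbf{a)}, $\mathcal L^\bullet_{p,\max}$ is then a fine resolution of $j_*\R$. The inclusion $\mathcal L^\bullet_{q,\max}\subset\mathcal L^\bullet_{p,\max}$ is the identity on $j_*\R$. This proves the first point.

Now let $\nu<p<\infty$, so that Th. \ref{poinc} applies for all $k\geq1$. If $\omega\in\Omega^k_c(M)$, only a bounded range of $a$ contributes to $KP\omega$. By Lemma \ref{maps}, the support of $T\omega$ then meets $\{u_0\geq\tau_0+1\}$ in a compact subset of $M$. By mollification, $T\omega$ defines a germ of $\mathcal L^{k-1}_{p,\min}$ at $0$. Since $T$ is bounded, the same holds for every $\omega$ in the minimal domain. So the stalk of $\mathcal L^\bullet_{p,\min}$ at $0$ is exact in positive degrees.

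If $f\in C_c^\infty(M)$ then $Pf$ is bounded, so the proof of \eqref{dil} applies to it. Moreover $\delta_a^*Pf=0$ for large $a$. Hence $f=Tdf$ on $U$. By continuity this holds on the minimal domain, and the stalk is exact in degree $0$ too. Thus $\mathcal L^\bullet_{p,\min}$ is a fine resolution of $j_!\R$, which proves the second point. The third follows from the second, from \textbf{c)} and from Poincar\'e duality on $M$.
\end{proof}

\begin{cor}\label{stokes}
Assume \eqref{sob} and that $\partial M$ is finite. If $2\leq p<\infty$, $k\geq1$ and $k+p>\nu+1$, then the minimal and maximal extensions of $d$ agree on $L^p$ forms of degree $k$.
\end{cor}

\begin{proof}
The question is local at the points of $\partial M$. Let $\eta\in W^\bullet_p(U)$ with $(tu_0)^{-1}\eta\in L^p$, and let $\chi$ be as in Prop. \ref{key}. Then $\chi(u_0/L)\eta\to\eta$ in the graph norm as $L\to\infty$, so the germ of $\eta$ is in the minimal complex. By Th. \ref{poinc} this applies to $T\omega$ and $Td\omega$. Hence the germ of $\omega=dT\omega+Td\omega$ is in the minimal complex.
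\end{proof}

\section{Geometric and topological applications}

\subsection{Complex projective varieties}

Complex projective space embeds isometrically in a Euclidean space as a real algebraic set. Hence $M=\reg(V)$ is a bounded subanalytic manifold of dimension $2n$. Li and Tian \cite[Th. 4.1 and (5.5)]{LT} proved that $W^{1,2}(M)=W^{1,2}_0(M)$ and that \eqref{sob} holds with $\nu=2n$.

\begin{proof}[Proof of the first points of Th. \ref{B} and Th. \ref{C}]
The local components of $\reg(V)$ at a point correspond to the branches of $V$ there. So $j_*\R$ is the direct image of the constant sheaf under the finite map $\widetilde V\to V$, and $H^k(V,j_*\R)=H^k(\widetilde V,\R)$. The latter group is $I^{\overline t}H^k(V,\R)$ by \cite[\S4]{GM}. Now apply Th. \ref{A} and Th. \ref{poinc} with $\nu=2n$.
\end{proof}

In the same way we obtain $H^k_{p,\max}(\reg(V),g)\cong H^k(\reg(V),\R)$ for $1<p<\frac{2n}{2n-1}$. If the singularities are isolated, Cor. \ref{stokes} gives the $L^p$-Stokes theorem in the positive degrees $k>2n+1-p$, with no assumption on the curvature.

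\subsection{Varieties with a prescribed critical exponent}

Let $E$ be the elliptic curve with affine part $E^\circ=\{y^2=x^3+1\}$ and point at infinity $\infty$. Let $z=(z_1,\dots,z_{n-1})$ and fix an integer $b\geq1$. Let $R\subset\C[E^\circ][z]$ be spanned by the products $fz^\beta$ such that $f$ has a pole of order at most $|\beta|/b$ at $\infty$. It is graded by $|\beta|$, and it is a ring of the type studied by Demazure \cite{De}. It is generated by the $z_j$, the $xz^\beta$ with $|\beta|=2b$ and the $yz^\beta$ with $|\beta|=3b$. It is normal, being the intersection of $\C[E^\circ][z]$ with the ring of the valuation
$$\textstyle\sum f_\beta z^\beta\mapsto\min_\beta(|\beta|+b\,{\rm ord}_\infty f_\beta).$$
For $1\leq a\leq2b$ put
$$R^a=\C\oplus\bigoplus_{i\geq a}R_i,\qquad V_{a,b}={\rm Proj}\,R^a[z_0],\qquad\deg z_0=1.$$
This is a projective variety of dimension $n$. Let $o$ be its vertex, where all the elements of $R^a$ of positive degree vanish. The variety $V_{1,b}$ is normal. The natural map $V_{1,b}\to V_{a,b}$ is bijective and is an isomorphism away from $o$, so it is a homeomorphism. Different projective embeddings give quasi-isometric metrics, and we fix any one of them.

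\begin{prop}\label{ex}
Let $p_0=2+(n-1)a/b$ and $2\leq p<\infty$. Then $H^1_{p,\max}(\reg(V_{a,b}),g)$ has dimension $2$ if $p<p_0$, and is zero if $p\geq p_0$.
\end{prop}

\begin{proof}
The open set $\{z\neq0\}\subset V_{a,b}$ is isomorphic to $E^\circ\times(\C\mathbb P^{n-1}\setminus\{{\rm pt}\})$. Let $E'$ be the complement in $E$ of small open discs around $\infty$ and around the zeros of $y$. Then $E'$ is compact and $dx\neq0$ on it. Every class of $H^1(E,\R)$ has a representative $\theta$ supported in the interior of $E'$.

The closure of $E'\times(\C\mathbb P^{n-1}\setminus\{{\rm pt}\})$ in $V_{a,b}$ adds only the point $o$. So $\theta$ extends by zero to a closed form on $V_{a,b}\setminus\{o\}$, vanishing near the singular points of this set. If $[\theta]\neq0$ it has nonzero periods arbitrarily near $o$, so $o$ is singular. Restriction to the Zariski open set $\{z\neq0\}$ is injective on $H^1(\reg(V_{a,b}),\R)$. Therefore the forms $\theta$ identify this group with $H^1(E,\R)\cong\R^2$. By \textbf{d)}, $H^1_{p,\max}$ injects into it. It remains to decide which classes have $L^p$ representatives.

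Near $o$ the variety is embedded by homogeneous generators of $R^a$. We may include among them the $z^\beta$ with $|\beta|=a$ and the $xz^\beta$ with $|\beta|=2b$. In every term $fz^\beta$ of a generator we have $|\beta|\geq a$, and $f$ is constant unless $|\beta|\geq2b$. Hence on $E'\times\{0<|z|\leq1\}$, in the chart $z_0=1$,
\begin{equation}\label{gab}
g\approx|z|^{2a-2}|dz|^2+|z|^{4b}|dx|^2 .
\end{equation}
So $|\theta|\lesssim|z|^{-2b}$, and $\theta\in L^p$ as soon as
\begin{equation}\label{int}
\int_0^1r^{\,2a(n-1)+4b-2bp}\,\frac{dr}r<\infty ,
\end{equation}
that is, when $p<p_0$.

Conversely, let $\omega=\theta+df$ be in $L^p$ on $E'\times\{0<|z|<\varepsilon\}$, with $[\theta]\neq0$. Choose a closed form $\theta'$ supported in the interior of $E'$ with $\int_E\theta\wedge\theta'=1$. For almost every $z$ we have $\int_{E'\times\{z\}}\omega\wedge\theta'=1$. By \eqref{gab}, the integral of $|\omega|^p$ over $E'\times\{z\}$ with respect to a fixed area form is then $\gtrsim|z|^{-2bp}$. Integrating in $z$ shows that \eqref{int} holds, so $p<p_0$.
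\end{proof}

Every rational number in $(2,2n]$ occurs as $p_0$.

\begin{proof}[Proof of the second point of Th. \ref{B}]
Choose $b$ with $2+(n-1)/b\leq p$, and put $V=V_{1,b}$ and $V'=V_{2b,b}$. For $V'$ we have $p_0=2n$, so Prop. \ref{ex} gives the two groups in the statement.

It remains to see that $I^{q_p}H^1(V,\R)\neq0$. These groups are the hypercohomology of the Deligne complex truncated in degree $[[c/p]]$ along the strata of codimension $c$ \cite{GM2}. Since $[[2n/p]]\geq1$, removing $o$ does not change the group in degree one. The composition
$$H^1(V\setminus\{o\},\R)\to I^{q_p}H^1(V\setminus\{o\},\R)\to H^1(\reg(V),\R)\cong\R^2$$
is onto, because the forms $\theta$ define classes on $V\setminus\{o\}$. So the group is nonzero and \eqref{youssin} fails.
\end{proof}

\subsection{Local cohomology in high degree}

\begin{proof}[Proof of the second point of Th. \ref{C}]
Let $n'=\lfloor p\rfloor+1$ and $l=n-n'\geq1$. Let $R$ be the ring above for the dimension $n'$, with $b$ chosen so that $2+(n'-1)/b\leq p$. Let $\zeta\in\C^l$ and let $A\geq2b$ be a large integer. Let $X$ be the affine variety whose coordinate ring is the subalgebra of $R[\zeta]$ generated by $R^{2b}$, the $\zeta_i$ and the products $\zeta_i^Az_j$. It has dimension $n$, and away from its origin it is isomorphic to ${\rm Spec}\,R\times\C^l$. We take its projective closure and work near the origin. As in \eqref{gab}, over $E'$ we have
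\begin{equation}\label{gX}
g\approx|d\zeta|^2+\big(|\zeta|^{2A}+|z|^{4b-2}\big)|dz|^2+|z|^{4b}|dx|^2 .
\end{equation}

Let $\theta$ be as above, with $[\theta]\neq0$. Let $\vartheta$ be the pull-back to $\C^l\setminus\{0\}$ of the normalized volume form of $S^{2l-1}$. With $\chi$ as in Prop. \ref{key} put
$$\varphi=\chi\big(|z|^{2b-1}/|\zeta|^A\big),\qquad\omega=d\varphi\wedge\theta\wedge\vartheta .$$
This is a smooth closed form on $\reg(X)$, of degree $2l+1=2n-2\lfloor p\rfloor-1$.

On the support of $\omega$ we have $|z|^{2b}\approx|\zeta|^{A'}$, with $A'=2bA/(2b-1)$. There \eqref{gX} gives $|\omega|\lesssim|\zeta|^{-2A'-(2l-1)}$. The part of the support where $|\zeta|\approx r$ has volume $\lesssim r^{2l+2n'A'}$. So it contributes
$$\lesssim r^{\,2l-(2l-1)p+2A'(n'-p)}$$
to $\int|\omega|^p$. Since $n'>p$, the exponent is positive for $A$ large. Summing over dyadic $r$, we see that $\omega$ is in $L^p$ near the origin.

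Suppose that $\omega=d\eta$ near the origin, with $\eta\in L^p$. Choose $r_1$ small, and then $r_2$ much smaller, so that this holds on $Z\times\Delta$, where
$$Z={\rm int}(E')\times\{0<|z|<r_1\},\qquad\Delta=\{|\zeta|<r_2\},$$
and so that $\varphi=0$ there for $|z|>r_1/2$. Let $\phi\in C_c^\infty(\Delta)$ be equal to $1$ near $0$. Integration along $\Delta$ gives a $1$-form $\eta'=\int_\Delta\eta\wedge d\phi$ on $Z$. It satisfies
$$d\eta'=d\bar\varphi\wedge\theta,\qquad\bar\varphi(z)=\pm\int_\Delta\varphi\,\vartheta\wedge d\phi .$$
Here $\bar\varphi=\pm1$ for small $z$, and $\bar\varphi=0$ for $|z|>r_1/2$.

Thus $\eta'-\bar\varphi\theta$ is closed on $Z$. For $|z|>r_1/2$ the form $\eta$ is closed, so $\eta'=\pm d\int_\Delta\phi\eta$ is exact there. That region is homotopy equivalent to $Z$, so $\eta'-\bar\varphi\theta$ is exact on $Z$. Hence for small $z$ the form $\eta'$ is cohomologous to $\pm\theta$.

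On the support of $d\phi$, the metric \eqref{gX} is comparable to the product of $|d\zeta|^2$ and of the metric \eqref{gab} with $a=1$. So $\eta'$ is in $L^p$ for the latter metric. The last paragraph of the proof of Prop. \ref{ex} now gives $p<2+(n'-1)/b$, contrary to the choice of $b$. Therefore $\omega$ defines a nonzero local class.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} F. Bei, \emph{$L^p$-cohomology, heat semigroup and stratified spaces}, arXiv preprint, December 2020.
\bibitem{BGM} J.-P. Brasselet, M. Goresky, R. MacPherson, \emph{Simplicial differential forms with poles}, Amer. J. Math. 113 (1991).
\bibitem{Ch} J. Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. 36 (1980), 91--146.
\bibitem{CGM} J. Cheeger, M. Goresky, R. MacPherson, \emph{$L^2$-cohomology and intersection homology of singular algebraic varieties}, Ann. of Math. Stud. 102 (1982), 303--340.
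\bibitem{De} M. Demazure, \emph{Anneaux gradu\'es normaux}, in Introduction \`a la th\'eorie des singularit\'es II, Hermann, 1988.
\bibitem{GKS} V. Gol'dshtein, V. Kuz'minov, I. Shvedov, \emph{Differential forms on Lipschitz manifolds}, Siberian Math. J. 23 (1982).
\bibitem{GT} V. Gol'dshtein, M. Troyanov, \emph{The H\"older--Poincar\'e duality for $L_{q,p}$-cohomology}, Ann. Global Anal. Geom. 41 (2012).
\bibitem{GM} M. Goresky, R. MacPherson, \emph{Intersection homology theory}, Topology 19 (1980), 135--162.
\bibitem{GM2} M. Goresky, R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983), 77--129.
\bibitem{HP} W.-C. Hsiang, V. Pati, \emph{$L^2$-cohomology of normal algebraic surfaces I}, Invent. Math. 81 (1985).
\bibitem{IL} T. Iwaniec, A. Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. 125 (1993).
\bibitem{KS} D. Kinderlehrer, G. Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, 1980.
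\bibitem{LT} P. Li, G. Tian, \emph{On the heat kernel of the Bergmann metric on algebraic varieties}, J. Amer. Math. Soc. 8 (1995).
\bibitem{Na} M. Nagase, \emph{Remarks on the $L^2$-cohomology of singular algebraic surfaces}, J. Math. Soc. Japan 41 (1989).
\bibitem{Oh} T. Ohsawa, \emph{Cheeger--Goreski--MacPherson's conjecture for the varieties with isolated singularities}, Math. Z. 206 (1991).
\bibitem{Sh} L. Shartser, \emph{On $L^p$ inequality for differential forms and $L^p$ cohomology of a semialgebraic set for $p\gg1$}, arXiv:1107.0240.
\bibitem{V1} G. Valette, \emph{$L^\infty$ cohomology is intersection cohomology}, Adv. Math. 231 (2012). The numbering is that of arXiv:0912.0713.
\bibitem{V2} G. Valette, \emph{Poincar\'e duality for $L^p$ cohomology on subanalytic singular spaces}, Math. Ann. 380 (2021).
\bibitem{V3} G. Valette, \emph{$L^p$ Hodge theory for bounded subanalytic manifolds}, arXiv:2405.17215.
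\bibitem{Y} B. Youssin, \emph{$L^p$ cohomology of cones and horns}, J. Differential Geom. 39 (1994), 559--603.
\end{thebibliography}

\end{document}
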